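# Flat intervals and projective helices: definable choice and imaginaries in arbitrary o-minimal structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every non-trivial non-algebraic 1-type over an o-minimal structure carries either a definable local translation structure or the structure of the universal cover of a projective line. Consequently, an o-minimal structure has definable Skolem functions if and only if it is a finite union of points and intervals, each interval carrying a single coherent local operation $x-y+z$. This strengthens a theorem of Dinis and Edmundo. We also answer their question on parametric elimination of imaginaries: the configuration in Johnson's counterexample is the only obstruction.

## 1. Introduction

Let $\mathcal M=(M,<,\dots)$ be o-minimal, with a dense order without endpoints, and let $\mathbb U\succ\mathcal M$ be a monster model. We do not assume that $\mathcal M$ expands a group. "Definable" allows parameters.

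The structure has *definable Skolem functions* if one can definably select a point from each member of any definable family of nonempty sets. It has *definable choice* if the point can be made to depend only on the set. A definable equivalence relation is *eliminable* if its classes are the fibres of a definable map into some $M^k$. *Parametric elimination of imaginaries* (parametric EI) means that all definable equivalence relations are eliminable.

A point $a$ is *non-trivial* if there are open intervals $I\ni a$ and $J$ and a definable continuous function on $I\times J$ that is strictly monotone in each variable. Otherwise it is *trivial*.

### Previous results

Dinis and Edmundo [DE, Theorem 1.1] proved that definable Skolem functions and definable choice are both equivalent to the following condition. After removing finitely many trivial points, $M$ is a finite union of intervals, each covered by a definable family of group-intervals with distinguished positive elements, parametrized by their endpoints. Finitely many parameters from the prime model suffice. Their theorem asserts no relation between the operations on overlapping group-intervals.

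They ask for a similar characterization of (parametric) elimination of imaginaries [DE, §§1, 7]. Eleftheriou, Peterzil and Ramakrishnan [EPR] proved that one-dimensional quotients and interpretable groups are always eliminable. Johnson [J] constructed an o-minimal structure without parametric EI.

### New results

**Definition 1.1.** A *chart* is a closed interval $J=[c,d]$, $c<d$, with a definable relation $\Lambda\subseteq J^4$ such that $(J,<,\Lambda)$ is isomorphic to a closed interval of an ordered abelian group with the relation $x-y=z-w$. Two charts are *compatible* if their relations coincide on their intersection. An open interval $I$ is *flat* if there is a definable family of pairwise compatible charts, contained in $I$, whose interiors cover $I$.

On a flat interval, all the charts are restrictions of one definable partial operation $x-y+z$.

For a real closed field $R$, order $\mathbb P^1(R)=\{\infty\}\cup R$ with $\infty$ least, and order
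$$\mathbb H_R=\mathbb Z\times\mathbb P^1(R)$$
lexicographically. Let $\pi$ be the projection to $\mathbb P^1(R)$ and put $\sigma(n,u)=(n+1,u)$. Let $\Lambda(x;y_1,\dots,y_4)$ mean that all $y_i$ lie in $(x,\sigma x)$ and
$$\gamma\pi y_1-\gamma\pi y_2=\gamma\pi y_3-\gamma\pi y_4,$$
where $\gamma$ is any Möbius transformation sending $\pi x$ to $\infty$. A *lift* of an element of $\mathrm{PSL}_2(R)$ is an increasing permutation of $\mathbb H_R$ inducing it through $\pi$. Lifts preserve $\sigma$ and $\Lambda$. Johnson's example is $(\mathbb H_{\mathbb R},<,\sigma,\Lambda)$.

**Definition 1.2.** A *helix* in $\mathcal M$ consists of an open interval $I$, a definable map $\sigma:M\to M$, and a definable $\Lambda\subseteq M^5$ with the following property. For each $a\in I$ there are a definable real closed field $R$ and a definable bijection
$$[a,\sigma^2a)\longrightarrow\{0,1\}\times\mathbb P^1(R)\subseteq\mathbb H_R$$
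that is an isomorphism for the order, the graph of $\sigma$, and $\Lambda$. The helix *splits* if some definable function $g$ satisfies $x<g(x)<\sigma x$ for all $x\in I$.

**Theorem A.** *The following are equivalent.*

1. *$\mathcal M$ has definable Skolem functions.*
2. *$\mathcal M$ has definable choice.*
3. *$M$ is a finite union of points and flat intervals.*
4. *$\mathbb U$ has only finitely many trivial points, and every helix in $\mathcal M$ splits.*
5. *$\mathbb U$ has only finitely many trivial points, and $\mathcal M$ has parametric EI.*

The characterizations (3)–(5) are new. Condition (3), applied to the prime model, recovers the description in [DE]. Indeed, each chart in a compatible family is determined by its endpoints. Take its midpoint as zero and its three-quarter point as positive element, and add one group-interval around each non-trivial exceptional point. Compatibility cannot be omitted from (3), since Johnson's structure is covered by the interiors of a definable family of charts.

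**Theorem B.** *The following are equivalent.*

1. *$\mathcal M$ has parametric EI.*
2. *Every definable equivalence relation on a subset of $M^3$ is eliminable.*
3. *Every helix in $\mathcal M$ splits.*

This answers the parametric form of the question in [DE]. We do not treat elimination of imaginaries without parameters.

Both theorems follow from a classification that needs no hypothesis on $\mathcal M$.

**Theorem C.** *Let $p$ be a non-algebraic 1-type over $M$, and let $P\subseteq\mathbb U$ be its set of realizations. Exactly one of the following holds.*

- *$p$ is **trivial**: the points of $P$ are trivial.*
- *$p$ is **flat**: it contains a flat interval of $\mathcal M$.*
- *$p$ is **helical**: there are $M$-definable $\sigma$ and $\Lambda$, a convex set $L\subseteq P$, a real closed field $R$ definable in $\mathbb U$, and an isomorphism $(L,<,\sigma,\Lambda)\cong\mathbb H_R$, definable on each closed subinterval, under which all lifts of elements of $\mathrm{PSL}_2(R)$ are elementary maps over $M$.*

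We give two applications.

**Corollary D.** *Suppose that $\mathcal M$ defines no real closed field, or that $\mathcal M$ is a reduct of a real closed field retaining its order. Then $\mathcal M$ has parametric EI. It has definable choice if and only if $\mathbb U$ has only finitely many trivial points.*

By contrast, Johnson's structure is a reduct of $\mathbb R_{\rm an}$.

**Corollary E.** *An o-minimal expansion of $(\mathbb R,<)$ has definable Skolem functions if and only if $\mathbb R$ is a finite union of points and open intervals $I$ with the following property. For some increasing homeomorphism $\varphi$ of $I$ onto a real interval, the restriction of the relation $\varphi x-\varphi y=\varphi z-\varphi w$ to some definable open neighbourhood of the diagonal of $I^4$ is definable.*

## 2. Conventions and background

From now on we name all elements of $M$. Thus types, automorphisms, conjugates and elementary maps are over $M$. We write $\operatorname{dcl}(B)$ for the *real* elements definable over $B$, even when $B$ contains imaginaries. The realizations of a non-algebraic 1-type form an open convex set. A map or relation on a convex set $L$ is *locally definable* if it is definable when its arguments are restricted to any $[c,d]\subseteq L$.

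We freely use monotonicity, cell decomposition, exchange, dimension and the intermediate value theorem [vdD]. In particular, if $h$ is $M$-definable and $a,h(a)\notin M$, then $h$ is a continuous strictly monotone bijection between the realizations of $\operatorname{tp}(a)$ and those of $\operatorname{tp}(h(a))$. If these types coincide and $h(a)>a$, the bijection is increasing.

A *field interval* is an open interval with a definable ordered field structure whose order is $<$. Such a field is real closed [PiS], and is in definable increasing bijection with each of its open subintervals. The usual choice rule [vdD, Ch. 6, §1] selects a point from each nonempty definable subset of it. This rule commutes with isomorphisms of ordered fields.

A chart is *linear* if it can be identified with an interval in an ordered vector space over an ordered division ring so that all definable subsets of its powers are semilinear.

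We use the following results.

- **(F1)** In $\mathbb U$, every open interval containing a non-trivial point contains a linear chart or a field interval [PS1, Theorems 1.1, 1.2].
- **(F2)** Every definable subset of $[c,d]^n$ is definable with parameters from $[c,d]$ [PS1, Lemma 2.3].
- **(F3)** A real closed field definable in an o-minimal expansion of a real closed field $K$ is definably isomorphic to $K$ [OPP]. Hence two field intervals that meet are definably isomorphic. A definable isomorphism between field intervals is unique, because the fixed field of a definable automorphism contains an interval.
- **(F4)** Over any set $B$, isolated types are dense and there is a model atomic over $B$ [PiS].
- **(F5)** If $\mathcal M\prec\mathcal N$ and all 1-types over $M$ realized in $N$ are definable, then the trace on $M^n$ of any $\mathcal N$-definable set is definable in $\mathcal M$ [MS].
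- **(F6)** Definable groups satisfy the descending chain condition on definable subgroups [P], so centralizers of arbitrary subsets are definable. Torsion-free definable groups are solvable [PS2; COS, §4].

Being a chart is a first-order condition on the parameters. It says that addition with carry makes $\mathbb Z\times[c,d)$ a lexicographically ordered abelian group inducing $\Lambda$, and this amounts to finitely many axioms. A closed subinterval of a chart is a chart. Midpoints exist, since the reflection $x\mapsto c+d-x$ of $[c,d]$ has a fixed point.

## 3. Gaps

A *gap* is an interval $(a,b)$, with $a<b$ in $\mathbb U\cup\{\pm\infty\}$, containing no point of $\operatorname{dcl}(ab)$. All its points have the same type over $ab$. Their common type over $M$ is the *type of the gap*. Since $M$ is dense, at least one endpoint lies outside $M\cup\{\pm\infty\}$. Any such endpoint also realizes the type of the gap.

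**Lemma 3.1.** *If $c$ is trivial and $B\subseteq\mathbb U^{\rm eq}$ is small, then $\operatorname{dcl}(Bc)=\operatorname{dcl}(B)\cup\operatorname{dcl}(c)$.*

*Proof.* Let $d\in\operatorname{dcl}(Bc)\setminus\operatorname{dcl}(B)$. Choose a small real set $B'$ over which the elements of $B$ are definable. Since $\operatorname{tp}(d/B)$ is non-algebraic, we may conjugate $B'$ over $B$ so that $d\notin\operatorname{dcl}(B')$. Then $c\notin\operatorname{dcl}(B')$.

Take $b_1,\dots,b_n\in B'$ with $d\in\operatorname{dcl}(b_1\dots b_nc)$ and $n$ minimal. Suppose $n>0$, and put $C=\{b_1,\dots,b_{n-1}\}$. Then $(b_n,c)$ is generic over $C$, and $d=F(b_n,c)$ for a $C$-definable $F$. Near this generic point, $F$ is continuous and, in each variable, constant or strictly monotone. Constancy is excluded because $d\notin\operatorname{dcl}(Cc)\cup\operatorname{dcl}(Cb_n)$. This contradicts the triviality of $c$. ∎

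**Lemma 3.2.** *Every trivial non-algebraic type is the type of a gap.*

*Proof.* Let $a$ realize it. Choose $b>a$ below every element of $\operatorname{dcl}(a)$ that exceeds $a$. Then $a$ and $b$ have the same type.

Suppose $d\in(a,b)\cap\operatorname{dcl}(ab)$. By Lemma 3.1, $d=h(b)$ for an $M$-definable $h$. Since $h(b)<b$, we have $h(a)<a$. By continuity, the $a$-definable set $\{y:h(y)<a\}$ is a neighbourhood of $a$, so it contains $b$. Thus $d<a$, a contradiction. ∎

**Lemma 3.3.** *The type of a gap is not flat.*

*Proof.* Let $(a,b)$ be a gap whose type contains an $M$-definable flat interval $I$. Fix an $M$-definable family of charts witnessing flatness. By symmetry, assume that $a$ realizes the type of the gap.

The interval $[a,y]$ lies in a chart of the family for $y$ close to $a$, hence for every $y\in(a,b)$. By compatibility, its midpoint $m(y)$ is a well-defined $a$-definable function of $y$.

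Suppose $b\in I$. In a chart having $b$ in its interior, choose $b'\in(a,b)$, and let $b''$ be the midpoint of $[b',b]$. For $y\in(b'',b)$, compatibility shows that $m(y)$ is less than the midpoint of $[b',y]$, which is less than $b''$. For $y\le b''$ we also have $m(y)<b''$. Thus $\sup_{a<y<b}m(y)$ is an $ab$-definable point of the gap, a contradiction.

Otherwise $b=\sup I\in M\cup\{+\infty\}$. The condition "$x\in I$, and $[x,y]$ lies in a chart of the family for all $y\in(x,b)$" holds of $a$, and hence of some $c\in M$. Choose $d\in M\cap(c,b)$. Then $c<d<a$.

Computing in a chart containing $[c,y]$ gives an $a$-definable injection $y\mapsto c+(y-a)$ on $(a,b)$. Its values lie in $(c,d)$ for $y$ close to $a$, hence for all $y$ in the gap. Its image contains an $a$-definable point, because the midpoint operation on $[c,d]$ is $M$-definable. The preimage of that point again contradicts the definition of a gap. ∎

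The quotient in the next lemma is the one considered by Johnson.

**Lemma 3.4.** *Suppose $p$ is helical. Then $p$ is the type of a gap, $\mathcal M$ has a non-split helix, and some definable equivalence relation on a subset of $M^3$ is not eliminable.*

*Proof.* Let $a$ correspond to $(0,\infty)$, and identify $(a,\sigma a)$ with $R$. The maps $y\mapsto\lambda y+\mu$, $\lambda>0$, are elementary over $a$. So all increasing pairs in $(a,\sigma a)$ have the same type over $a$. In particular, $(a,\sigma a)$ is a gap, and so is its conjugate $(\sigma^{-1}a,a)$.

Fix formulas defining the ordered field on $(a,\sigma a)$ and the isomorphism on $[a,\sigma^2a)$. Quantifying out their parameters gives an interval $I\in p$ such that $(I,\sigma,\Lambda)$ is a helix in $\mathcal M$. It does not split, because $(a,\sigma a)$ is a gap.

On $X=\{(x,y,z):x\in I,\ x<y<z<\sigma x\}$ define
$$(x,y,z)\mathrel E(x',y',z')\iff x=x'\ \text{ and }\ \Lambda(x;z,y,z',y').$$
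Suppose an $M$-definable map $F$ eliminates $E$. There are infinitely many classes above $a$, so some coordinate $F_i(a,\cdot,\cdot)$ has infinite image $W$. The set $W$ is $a$-definable and all its elements have the same type over $a$. Hence $W$ is a gap with endpoints in $\operatorname{dcl}(a)\cup\{\pm\infty\}$.

Choose an endpoint $e\notin M\cup\{\pm\infty\}$. By exchange, $a=h(e)$ for an $M$-definable $h$. This function is continuous and strictly monotone on the realizations of $\operatorname{tp}(e)$, which include $W$. So $h(W)$ is an interval with endpoint $a$, and is a complete type over $a$. It must be $(a,\sigma a)$ or $(\sigma^{-1}a,a)$. Replacing $h$ by $\sigma h$ if necessary, assume the former.

Now $F'(y,z)=h(F_i(a,y,z))$ is $a$-definable, takes values in $R$, and depends only on $z-y$. Since translation by $1$ is elementary over $a$,
$$F'(y,z)+1=F'(y+1,z+1)=F'(y,z),$$
a contradiction. ∎

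We shall prove flatness using the following criterion.

**Lemma 3.5.** *If $P$ contains a chart whose conjugates are pairwise compatible, then $p$ is flat.*

*Proof.* By compactness, the chart belongs to an $M$-definable family of pairwise compatible charts. The union of their interiors is $M$-definable and meets $P$, so it contains an open interval $I\in p$. Take all subcharts of members of the family that are contained in $I$. ∎

## 4. The linear case

**Lemma 4.1.** *Consider two chart structures on the same interval $J$.*

1. *If they agree near every point of $J$, they are equal.*
2. *If the first is linear, they agree near all but finitely many points.*

*Proof.* We use subscripts for the two group operations.

(1) Measure lengths in the first chart. For $x\in J$, take the supremum of those $r$, at most the length of $J$, for which the charts agree on $[x,x+_1r]\cap J$. This definable function of $x$ is locally bounded away from zero. By monotonicity its infimum is a value or a one-sided limit, and is therefore positive. So there is $\varepsilon>0$ such that the charts agree on every subinterval of length at most $2\varepsilon$.

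For $0\le v\le\varepsilon$, the definable function $x\mapsto(x+_1v)-_2x$ is locally constant, hence constant. Equivalently,
$$(x'+_1v)-_2(x+_1v)=x'-_2x$$
whenever the points involved lie in $J$. For fixed $x<x'$, the left side is consequently locally constant in $v$ on its whole domain. The identity therefore holds for all $v$. Thus the first chart relation is contained in the second, and symmetry gives equality.

(2) The set of points of local agreement is definable. It suffices to find one in the interior of each subinterval, which we rename $J$.

Put the origin of the second chart at the left endpoint. By semilinearity, on some open box $U\times U'$ we have, in the first chart's coordinates,
$$x+_2y=\alpha x+\beta y+\delta,\qquad \alpha,\beta\ne0.$$
Fix $(x_0,y_0)$ in the box. For $x,x'$ near $x_0$, the point $y=y_0+_2(x-_2x')$ lies in $U'$, and $x'+_2y=x+_2y_0$. Hence
$$\beta(y-_1y_0)=\alpha(x-_1x').$$
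So $x-_1x'$ and $x-_2x'$ determine one another, and the charts agree near $x_0$. ∎

**Proposition 4.2.** *If $P$ contains a linear chart, then $p$ is flat.*

*Proof.* Let $J_t$ be such a chart, defined over a finite tuple $t$. By saturation, its interior contains a subchart $J'$ disjoint from $\operatorname{dcl}(t)$.

Let $x$ lie in two conjugates of $J'$, and let $s,s'$ be the corresponding conjugates of $t$. Then $x\notin\operatorname{dcl}(s)\cup\operatorname{dcl}(s')$. Choose $r$ realizing $\operatorname{tp}(s/x)$ and independent from $ss'$ over $x$. Since $x\notin\operatorname{dcl}(r)$,
$$\dim(rx/s)=1+\dim(r/x)=1+\dim(r)\ge1+\dim(r/s).$$
Thus $x\notin\operatorname{dcl}(rs)$. Likewise $x\notin\operatorname{dcl}(rs')$.

By Lemma 4.1(2), $J_r$ agrees near $x$ with both $J_s$ and $J_{s'}$. So the two conjugates of $J'$ agree near every common point. They are compatible by Lemma 4.1(1), and Lemma 3.5 applies. ∎

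## 5. The field case

We need a locally definable version of the fact that o-minimal ordered groups are abelian [PiS]. An action is *regular* if it is free and transitive.

**Lemma 5.1.** *Let a group $\Gamma$ act regularly by increasing maps on an open convex set $L$. Fix $e\in L$ and identify $\Gamma$ with $L$ by $g\mapsto ge$. If the resulting multiplication is locally definable, then $L$ is an ordered abelian group.*

*Proof.* Left translations are increasing. A right translation commutes with them and is continuous somewhere. It is therefore continuous everywhere, hence strictly monotone. A non-identity right translation has no fixed point, so it cannot be decreasing, by the intermediate value theorem. Thus $L$ is an ordered group, and squaring is continuous.

For $x>e$, the intermediate value theorem gives roots $x^{1/2},x^{1/4},\dots$ in $(e,x)$. The centralizer of $x$ is locally definable and contains these roots, so it has interior. It is therefore open and closed, and equals $L$. ∎

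The rest of this section proves the following.

**Proposition 5.2.** *If $P$ contains a field interval and $p$ is not flat, then $p$ is helical.*

Fix such a type $p$, and fix $a\in P$.

### Step 1. A field interval with endpoints definable over $a$

Choose an $M$-definable family $\mathcal F$ of field intervals, one of which meets $P$. Then $\mathcal F$ covers $P$. Put
$$f(x)=\sup\{y:\text{some member of }\mathcal F\text{ contains both }x\text{ and }y\}.$$
We have $f(a)>a$.

**Claim.** $f(a)\in P$.

The use of (F5) in the following proof is modelled on [EPR, §3].

*Proof.* Otherwise any two points of $P$ lie in a common member of $\mathcal F$. By compactness the same holds on an $M$-definable open interval $I\in p$. Choose $c\in I\cap M$, say with $c<P$; the other case is symmetric.

If some $d\in I\cap M$ lay above $P$, an $M$-definable field interval would contain $[c,d]$, and $p$ would be flat. Hence $p$ is the definable type immediately below $b=\sup I$.

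Let $K$ be an $M$-definable field interval containing $c$. Then
$$\operatorname{dcl}(a)\cap K\subseteq M.$$
Otherwise an interval in $p$ would be in $M$-definable monotone bijection with an interval of $K$, and would be flat.

Let $\mathcal N\prec\mathbb U$ be atomic over $Ma$. Each element of $N$ lies either in $\operatorname{dcl}(a)$ or in a gap with endpoints in $\operatorname{dcl}(a)\cup\{\pm\infty\}$. In either case it has the same type over $M$ as an element of $\operatorname{dcl}(a)$, and that type is definable. No gap meets $K$, by the choice rule. Thus $K\cap N\subseteq M$.

In $\mathcal N$ there is a definable injection $[c,a]\to K$, since $[c,a]$ lies in a field interval meeting $K$. By (F5), its trace is an injection $[c,b)\cap M\to K\cap M$ definable in $\mathcal M$. Interpreted in $\mathbb U$, this injection sends $a$ to an element of $(\operatorname{dcl}(a)\cap K)\setminus M$, a contradiction. ∎

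Thus $f$ is an increasing permutation of $P$, with $f(x)>x$. Put
$$L=\bigcup_{n\ge1}[f^{-n}a,f^na].$$
Every automorphism of $\mathbb U$ either preserves $L$ or sends it to a disjoint set. Since $p$ is not flat, Lemma 3.5 gives:

> $(\dagger)$ No locally definable relation on $L$ makes each closed subinterval a chart and is invariant under all automorphisms preserving $L$.

Choose $K'\in\mathcal F$ containing $fa$, a point $y\in K'\cap(a,fa)$, and $K''\in\mathcal F$ containing $[a,y]$. The fields $K'$ and $K''$ meet, so they are definably isomorphic. We can therefore map $(a,y]$ and $[y,fa)$ definably and increasingly onto the non-positive and non-negative halves of $K''$. Hence $(a,fa)$ can be made a field interval.

By (F2), this field can be defined over a tuple $t\in[a,fa]^n$ with first coordinate $t_1=a$. Fix the defining formulas, and write $K_t$ for the field they define. By (F4), choose a tuple $\tau$ of this kind whose type over $a$ is isolated. Put $q=\operatorname{tp}(\tau)$ and $K=K_\tau$.

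By cell decomposition there is an $M$-definable cell $T$ whose fibre over $a$ isolates $\operatorname{tp}(\tau/a)$. Then the realizations of $q$ are exactly the $t\in T$ with $t_1\in P$. Write
$$T_x=\{t\in T:t_1=x\},\qquad T_L=\{t\in T:t_1\in L\}.$$
The set $T_L$ is open in $T$ and is an increasing union of cells.

For $s,t\in T_L$, the fields $K_s$ and $K_t$ are joined by a finite chain of overlapping field intervals. By (F3) there is a unique definable isomorphism
$$\iota_{s,t}:K_s\to K_t.$$
Uniqueness gives $\iota_{t,u}\iota_{s,t}=\iota_{s,u}$. By uniqueness and compactness, for each $k$ a single formula over $M$ defines $\iota_{s,t}$ for all realizations $s,t$ of $q$ with $f^{-k}s_1\le t_1\le f^ks_1$.

### Step 2. The field isomorphisms are elementary

A *section* is an $M$-definable function $c$ such that $c(t)\in K_t$ for all $t\models q$.

**Lemma 5.3.** *For every section $c$ and all $s,t\in T_L$, we have $\iota_{s,t}c(s)=c(t)$.*

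*Proof.* We first treat the case $s_1=t_1$. Put
$$Z_t=\{\iota_{r,t}c(r):r\in T_{t_1}\}\subseteq K_t,$$
and let $z(t)\in Z_t$ be given by the choice rule. Then $z$ is a section. When $s_1=t_1$ we have $\iota_{s,t}Z_s=Z_t$, so $\iota_{s,t}z(s)=z(t)$. For some $r\in T_{t_1}$ we have $z(t)=\iota_{r,t}c(r)$, whence $z(r)=c(r)$. Since $q$ is complete, $z$ and $c$ agree on all its realizations. This proves the first case.

We obtain a well-defined, locally definable map
$$\hat c:L\to K,\qquad \hat c(t_1)=\iota_{t,\tau}c(t).$$
If an automorphism $\alpha$ preserves $L$, then
$$\hat c\circ\alpha=\beta\circ\hat c,\qquad\text{where }\beta=\iota_{\alpha\tau,\tau}\circ\alpha|_K. \tag{1}$$
Here $\beta$ is an automorphism of the ordered field $K$.

Such automorphisms $\alpha$ act transitively on $L$. By (1) and monotonicity, $\hat c$ is either constant, or continuous and strictly monotone on all of $L$. In the latter case, the relation $\hat cx-\hat cy=\hat cz-\hat cw$ makes each closed subinterval a chart. It is invariant by (1), contradicting $(\dagger)$. So $\hat c$ is constant. ∎

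**Lemma 5.4.** *For $s,t\in T_L$ and any finite tuple $k$ from $K_s$, the tuples $(s,k)$ and $(t,\iota_{s,t}k)$ have the same type.*

*Proof.* Fix a formula $\phi$ over $M$. For $s\in T_L$, let $\Delta_s$ be the set of tuples $k$ from $K_s$ for which the truth value of $\phi(t,\iota_{s,t}k)$ is not constant on any neighbourhood of $t=s$ in $T$. This set is $s$-definable.

If $\Delta_s$ is nonempty, the choice rule gives an $s$-definable point in it. That point is $c(s)$ for a tuple $c$ of sections. By Lemma 5.3, $\phi(t,\iota_{s,t}c(s))$ is equivalent to $\phi(t,c(t))$. The truth value of the latter is constant on $T_L$, because $q$ is complete. This is a contradiction.

So every $\Delta_s$ is empty. Using $\iota_{t,u}\iota_{s,t}=\iota_{s,u}$, we see that for fixed $s,k$ the truth value of $\phi(t,\iota_{s,t}k)$ is locally constant at every $t\in T_L$. It is a definable function on each cell $\{t\in T:f^{-j}a<t_1<f^ja\}$, and cells are definably connected. Hence it is constant. ∎

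### Step 3. The group of elementary permutations

Let $G$ be the group of locally definable permutations of $L$ that are elementary maps. This is a version of the binding group of model theory. Its elements are increasing and commute with $f$. Every automorphism preserving $L$ normalizes $G$.

**Lemma 5.5.** *The coordinatewise action of $G$ on $T_L$ is regular.*

*Proof.* Let $s,t\in T_L$. By Lemma 5.4, the map sending $s$ to $t$ and acting as $\iota_{s,t}$ on $K_s$ is elementary. Extend it to the definable closure. The extension satisfies
$$f^j(s_1)\mapsto f^j(t_1),\qquad f^j(k)\mapsto f^j(\iota_{s,t}k)\quad(j\in\mathbb Z,\ k\in K_s). \tag{2}$$
It therefore restricts to an element of $G$ sending $s$ to $t$.

Conversely, any such element restricts to a definable field isomorphism $K_s\to K_t$. This restriction is $\iota_{s,t}$, so the element is given by (2). ∎

In particular, $G$ is transitive on $L$. Let $g_t\in G$ send $\tau$ to $t$. Formula (2) shows that $(t,y)\mapsto g_t(y)$ is locally definable. The stabilizer $H=G_a$ is thus a definable group, with universe $T_a$. It is torsion-free, since it consists of increasing maps.

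Moreover, $H\ne1$. Otherwise $G$ acts regularly on $L$, and Lemma 5.1 makes $L$ an ordered abelian group. The relation "some $g\in G$ sends $y$ to $x$ and $w$ to $z$" then contradicts $(\dagger)$.

Let $\Phi$ be the set of points of $L$ fixed by all of $H$. The set $\Phi\cap[a,fa]$ is definable and invariant under automorphisms fixing $a$, so it is $a$-definable. It is closed and contains both endpoints. It is a proper subset of $[a,fa]$, since $H\ne1$ commutes with $f$.

Let $(u,v)$ be a component of its complement in $[a,fa]$. Then $u\in\operatorname{dcl}(a)\setminus M$, so $u$ and $a$ are interdefinable and $G_u=H$. An element of $G$ sending $u$ to $a$ therefore normalizes $H$ and preserves $\Phi$. Consequently $L\setminus\Phi$ has a component with left endpoint $a$. Write it as
$$J=(a,\sigma a),$$
where $\sigma$ is $M$-definable.

Since $x<\sigma x\le fx$ on $P$, the map $\sigma$ restricts to an increasing permutation of $L$. It commutes with $G$, so the intervals $\sigma^jJ$ are distinct components of $L\setminus\Phi$. By o-minimality, a closed subinterval of $L$ contains only finitely many of them. Thus
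$$L=\bigsqcup_{j\in\mathbb Z}[\sigma^ja,\sigma^{j+1}a). \tag{3}$$
In particular, $H$ acts faithfully on $J$.

We will use the following observation.

> $(\ast)$ A definable group acting definably by increasing maps on an open interval, with no common fixed point, is transitive.

Indeed, the boundary of an orbit is finite and invariant, so it is fixed pointwise and must be empty.

By $(\ast)$, $H$ is transitive on $J$. Hence $G$ is transitive on the pairs $(y,z)$ in $L$ with $y<z<\sigma y$.

### Step 4. Recognizing the projective line

Definable permutation groups in o-minimal structures were studied in [MMT]. Our group is only locally definable, so we give a direct argument.

By (F6), $H$ is solvable. Let $H_0$ be the last non-trivial term of its derived series, and let $V$ be the centre of the centralizer $C_H(H_0)$. Then $V$ is definable, abelian and characteristic, and it contains $H_0$.

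The fixed set of $V$ in $J$ is $H$-invariant and proper, hence empty. By $(\ast)$, $V$ is transitive on $J$. Being abelian and faithful, it is regular. Fix $b\in J$. Identifying $V$ with $J$ makes $(J,+)$ a definable ordered abelian group with zero $b$.

A non-identity definable increasing automorphism of $(J,+)$ fixes only zero, since its fixed set is a proper definable subgroup. The intermediate value theorem gives:

> $(\ast\ast)$ Such an automorphism moves all positive points in one direction and all negative points in the opposite direction.

The stabilizer $D=H_b$ acts faithfully by definable increasing automorphisms of $(J,+)$, and $H=V\rtimes D$.

**The group $D$ is non-trivial.** Let $u\in V$ be a positive translation. It fixes the points $\sigma^ja$ and moves all other points of $L$ upwards. Choose $g\in G$ with $ga=b$, and put $v=gug^{-1}$. Then
$$u(a)<v(a),\qquad u(b)>v(b),\qquad u(\sigma a)<v(\sigma a).$$
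So $u$ and $v$ agree at some $y\in(a,b)$ and at some $z\in(b,\sigma a)$. The non-identity element $v^{-1}u$ fixes $y$ and $z$, and $y<z<\sigma y$. Transitivity on such pairs gives $D\ne1$.

**A field on $J$.** By $(\ast)$ and $(\ast\ast)$, $D$ acts regularly on $J^{>0}$. It is abelian by Lemma 5.1. Choose a positive element $1\in J$. The endomorphisms $\{0\}\cup D\cup(-D)$ of $(J,+)$ commute, and evaluation at $1$ identifies them bijectively with $J$.

Transport composition to $J$. The resulting multiplication is commutative and associative, and nonzero elements are invertible. It is distributive because these maps are additive. We obtain a definable ordered field $R$ on $J$, necessarily real closed. On it,
$$H=\{y\mapsto\lambda y+\mu:\lambda>0,\ \mu\in R\}.$$
By (3), we can now identify $(L,<,\sigma)$ with $(\mathbb H_R,<,\sigma)$, locally definably, with $a=(0,\infty)$. Each $g\in G$ induces a permutation $\bar g$ of $\mathbb P^1(R)$.

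**Inversion.** Choose $w\in G$ with $wa=b$ and $wb=\sigma a$. The permutation $h=\sigma^{-1}w^2$ fixes $a$ and $b$. It normalizes $H$, since $G_{\sigma a}=H$ and $\sigma$ centralizes $G$. It therefore normalizes the characteristic subgroup $V$. So $h|_J$ is a definable increasing automorphism of $(J,+)$.

But $h$ commutes with $w$, and $w$ maps $J^{<0}=(a,b)$ increasingly onto $J^{>0}=(b,\sigma a)$. Thus $h$ cannot move these two halves in opposite directions. By $(\ast\ast)$ and (3), $h$ is the identity. That is,
$$w^2=\sigma.$$

The same argument applies to $wd$ for every $d\in D$. Hence $\bar w^2=1$ and $\bar w\bar d=\bar d^{-1}\bar w$. Replacing $w$ by a suitable $wd$, assume $\bar w(-1)=1$. Then $\bar w(1)=-1$, and $\bar w(\pm\lambda)=\mp\lambda^{-1}$ for $\lambda>0$. Also $\bar w$ exchanges $0$ and $\infty$. Therefore
$$\bar w(y)=-1/y.$$

The subgroup generated by $H$ and $w$ contains $\sigma$, is transitive on $L$, and contains $G_a$. So it equals $G$. It follows that the image of $G$ on $\mathbb P^1(R)$ is $\mathrm{PSL}_2(R)$. Two lifts of the same element differ by a power of $\sigma$, so $G$ contains all lifts.

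Finally, the relation $y_1-y_2=y_3-y_4$ on $J$ says that an element of $V$ sends $(y_2,y_4)$ to $(y_1,y_3)$. It is definable and invariant under automorphisms fixing $a$. Write it as $\Lambda(a;\cdot)$ with $\Lambda$ definable over $M$. The transitive group $G$ preserves both $\Lambda$ and the standard relation of $\mathbb H_R$, so they coincide on $L$.

Thus $p$ is helical, which proves Proposition 5.2. ∎

## 6. Proofs of the theorems

**Proof of Theorem C.** If $p$ is non-trivial, then (F1) and Propositions 4.2 and 5.2 show that it is flat or helical. Flat and helical types are clearly non-trivial. No type is both flat and helical, by Lemmas 3.3 and 3.4. ∎

**Proof of Theorem B.** We show that each condition is equivalent to
$$\text{no type over }M\text{ is helical.} \tag{N}$$
Clearly (1) implies (2). By Lemma 3.4, each of (2) and (3) implies (N).

Assume (N). By Theorem C and Lemma 3.3, all points of all gaps are trivial.

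Suppose a helix $(I,\sigma,\Lambda)$ does not split. By compactness there is $a\in I(\mathbb U)$ such that $(a,\sigma a)$ is a gap. The relation $\Lambda(a;\cdot)$, with any choice of origin, makes this interval an ordered abelian group, since that first-order assertion holds throughout $I(M)$. So the gap contains non-trivial points, a contradiction. This proves (3).

For (1), let $e$ be a class of an $M$-definable equivalence relation, regarded as an imaginary, and let $X_e\subseteq\mathbb U^n$ be the class itself. Put $A=\operatorname{dcl}(e)$. We choose $c=(c_1,\dots,c_n)\in X_e$ one coordinate at a time, maintaining
$$B_i:=\operatorname{dcl}(e\,c_1\dots c_i)=\operatorname{dcl}(A\,c_1\dots c_i). \tag{4}$$

The set $Y$ of possible next coordinates is nonempty and definable over $e\,c_1\dots c_i$. Its boundary points lie in $B_i$. If $Y$ meets $B_i$, choose $c_{i+1}\in Y\cap B_i$. Otherwise each component of $Y$ is a gap, and we choose any $c_{i+1}\in Y$. This point is trivial, so Lemma 3.1 gives $B_{i+1}=B_i\cup\operatorname{dcl}(c_{i+1})$. In both cases (4) persists.

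Every subset of $\mathbb U$ definable over $e\,c_1\dots c_i$ is definable over its boundary points, hence over $B_i$. So (4) implies
$$\operatorname{tp}(c_{i+1}/A\,c_1\dots c_i)\vdash\operatorname{tp}(c_{i+1}/A\,e\,c_1\dots c_i).$$
By induction, $\operatorname{tp}(c/A)\vdash\operatorname{tp}(c/Ae)$. Every automorphism fixing $A$ therefore sends $c$ into $X_e$, and so fixes $e$.

Thus every imaginary is interdefinable over $M$ with a real tuple. Since the language has at least two distinct constants, the usual compactness argument gives an eliminating map for each $M$-definable equivalence relation. ∎

**Proof of Theorem A.** Clearly (2) implies (1). Condition (1), applied to the families of bounded and unbounded open intervals, implies that there are no gaps.

If there are no gaps, compactness gives an $M$-definable rule selecting a point of any open interval from its endpoints. From a nonempty definable subset of $M$, choose the least point if it exists, and otherwise apply this rule to the interior of its first component. Induction on the number of coordinates gives (2).

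By Theorem C and Lemmas 3.2–3.4, there are no gaps exactly when every non-algebraic 1-type over $M$ is flat. By compactness of $S_1(M)$, this is equivalent to (3). By Theorem C, it is also equivalent to the absence of both helical types and trivial non-algebraic types.

The set of trivial points is type-definable over $M$. By saturation, it is finite if and only if it is contained in $M$, that is, if and only if no non-algebraic type is trivial. The proof of Theorem B now gives the equivalence with (4) and (5). ∎

## 7. Proofs of the corollaries

**Proof of Corollary D.** By Theorems A and B, the case where no real closed field is definable is immediate. In the other case it suffices to exclude helical types. Take $\mathbb U$ to be a reduct of a monster real closed field $\mathbf R$.

A helical type gives, by (F3), a locally semialgebraic isomorphism $L\cong\mathbb H_{\mathbf R}$. Let $\pi:L\to\mathbb P^1(\mathbf R)$ be the resulting projection.

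Any two such projections differ by a Möbius transformation. To see this, compose a locally semialgebraic automorphism of $\mathbb H_{\mathbf R}$ with a lift so that it fixes $(0,\infty)$, $(0,0)$ and $(0,1)$. Since it preserves $\Lambda$, it induces a semialgebraic additive map of $\mathbf R$ fixing $1$. That map is the identity. The automorphism commutes with $\sigma$, so it is the identity too.

Hence the set of points near which $\pi$ is a Nash map is independent of the isomorphism. It is nonempty, and invariant under field automorphisms over $M$ preserving $L$. These act transitively on $L$, since all its points realize the same cut over $M$ and $L$ is the convex hull of any $\sigma$-orbit in it. So $\pi$ is Nash everywhere on $L$.

On some subinterval, $Q(x,\pi x)=0$ for a nonzero polynomial $Q$ over $\mathbf R$. Homogenize in the second variable. The identity principle for Nash functions [BCR, §8.1] extends this equation to all of $L$. Every fibre of $\pi$ is infinite, so $Q(X,v)$ is the zero polynomial for every $v\in\mathbf R$. This contradicts $Q\ne0$. ∎

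**Proof of Corollary E.** By Theorem A, it suffices to show that the stated property of $I$ is equivalent to flatness.

Suppose $I$ is flat. The ordered group associated with each chart is dense and Dedekind complete, hence isomorphic to $(\mathbb R,+)$. So each chart has an increasing real coordinate. On overlaps, the coordinate changes preserve midpoints and are therefore affine. Continuing one coordinate along the interval gives an increasing homeomorphism $\varphi$ that is affine in every chart. The required relation is definable on $\bigcup_J(\operatorname{int}J)^4$, where $J$ ranges over the charts.

Conversely, suppose the relation is definable on a definable open neighbourhood $W$ of the diagonal. Then the closed intervals $J\subseteq I$ with $J^4\subseteq W$ form a definable family of compatible charts whose interiors cover $I$. ∎
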